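\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\zd}{\mathbb{Z}^d}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\brd}{\mathcal{B}(R,\delta)}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{abstract}
We consider functions with spectrum in $[-1/2,1/2]^d$ whose energy is concentrated on a cube of side $R$, and sample them at $r$ independent uniform points of that cube. A sampling inequality is known to hold with high probability for $r$ of order $R^d\log R$. We determine how many samples are needed.

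(a) The sampling inequality of Bass and Gr\"ochenig with tolerance $\mu$ has a sharp threshold at $r=\frac{d}{I(\mu)}R^d\log R$. The constant $I(\mu)$ is given by a variational problem.

(b) The threshold for the existence of a sampling inequality is the Nyquist rate $r=R^d$, in every dimension. For $\rho=r/R^d\ge 1+\epsilon$ the best lower bound is $\rho\exp\big(-(\log R/\rho)^{1/d}\big)$, up to constant factors in front and in the exponent.
\end{abstract}

\title[Sharp Thresholds for Random Sampling]{Sharp Thresholds for the Random Sampling of Bandlimited Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

How many values of a function must be observed before it can be recovered in a stable way? For bandlimited functions and regularly spaced points the answer is the Nyquist rate, one sample per unit volume. We study the same question for points that are drawn independently at random.

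Let $\hat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}\,dx$ and
$$
\cB=\{f\in L^2(\rd):\supp\hat f\subseteq[-1/2,1/2]^d\}.
$$
Bass and Gr\"ochenig \cite{BG10} showed that the natural random subsets of $\rd$ almost surely fail to be sets of stable sampling for $\cB$. They therefore proposed to sample on a cube $C_R=[-R/2,R/2]^d$ and to consider, for $0<\delta<1$, the class
$$
\brd=\Big\{f\in\cB:\int_{C_R}|f(x)|^2\,dx\ge(1-\delta)\|f\|_2^2\Big\}.
$$
Throughout, $x_1,x_2,\dots$ are independent and uniformly distributed over $C_R$, $r$ is the number of samples, and $\rho=r/R^d$ is their density. The main theorem of \cite{BG10} states that for $0<\mu<1-\delta$ the \emph{sampling inequality}
\begin{equation}\label{eq:BG}
\rho(1-\delta-\mu)\|f\|_2^2\le\sum_{j=1}^r|f(x_j)|^2\le\rho(1+\mu)\|f\|_2^2\qquad\forall f\in\brd
\end{equation}
fails with probability at most $2A\exp\big(-\frac{\sqrt2}{36}\frac{\rho\mu^2}{41+\mu}\big)$, where $\log A=\cO(R^d)$. This calls for $\cO(R^{2d})$ samples.

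In \cite{BG13} the same authors reduced the number to $\cO(R^d\log R)$, for small $\delta$ and with weaker bounds than in \eqref{eq:BG}. They used the matrix Bernstein inequality \cite{Tro12}, and they expected this order to be optimal. The dimension-free form of that inequality \cite{Min17} gives the same order for \eqref{eq:BG} itself. The theory has since been extended to shift-invariant spaces \cite{FX19}, to reproducing kernel spaces \cite{LSX21}, and recently to Orlicz spaces on groups \cite{RS26}, always with a logarithmic factor. The same factor appears for trigonometric polynomials \cite{GPR07}. For random Vandermonde matrices without logarithmic oversampling, Tucci and Whiting \cite{TW} estimated the largest singular value, and they showed in dimension $d=1$ that square matrices are very ill-conditioned. In dimension $d\ge2$ we know of no earlier lower sampling bound for $o(R^d\log R)$ independent uniform points.

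We will see that there are two different thresholds.

(a) The inequality \eqref{eq:BG} sets in at exactly $r\sim\frac{d}{I(\mu)}R^d\log R$, with $I(\mu)$ defined in \eqref{eq:I}. The same number $I(\mu)$ is the optimal exponent in the probability estimate.

(b) The best lower sampling bound
$$
a=\inf\Big\{\sum_{j=1}^r|f(x_j)|^2: f\in\brd,\ \|f\|_2=1\Big\}
$$
becomes positive already at $r\sim R^d$. Above this rate its size is governed by
$$
\ell=\Big(\frac{\log R}{\rho}\Big)^{1/d}.
$$
We prove that $c\rho e^{-K\ell}\le a\le K\rho e^{-c\ell}$ with high probability, for all $r\ge(1+\epsilon)R^d$.

The expectation in \cite{BG13} is thus correct if one wants a lower bound of order $\rho$. But $(1+\epsilon)R^d$ samples already give a sampling inequality, and for $d\ge 2$ its lower bound decays more slowly than every power of $R$.

Neither proof uses matrix concentration. For (a) we localize the problem and reduce it to the translates of finitely many functions. Localization and variational constants of this kind are familiar from random Schr\"odinger operators, see e.g.\ \cite{GKM00}. For (b) we combine Fekete points with the sample compression argument of Littlestone and Warmuth (see \cite{FW95}). This shows that a function which is small at the samples is small on a fixed portion of every large cube. The convergence of the logarithmic integral then rules out that this happens at too many scales.

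Section~2 contains three obstructions to sampling. In Section~3 we state the matching positive results and discuss reconstruction. The two main theorems are proved in Sections~4 and~5.

\textbf{Notation.} We write $T_yf=f(\cdot-y)$ and $\sinc x=\prod_{i=1}^d\frac{\sin\pi x_i}{\pi x_i}$. Cubes have sides parallel to the axes. Let $\cB_\sigma$ be the space of $L^2$-functions with spectrum in $[-\sigma/2,\sigma/2]^d$. Then $\cB_\sigma\cdot\cB_{\sigma'}\subseteq\cB_{\sigma+\sigma'}$, and Shannon's theorem gives, for $f\in\cB_\sigma$ and $x\in\rd$,
\begin{equation}\label{eq:shannon}
f(x)=\sum_{n\in\zd}f\Big(\frac n\sigma\Big)\sinc(\sigma x-n),\qquad
\sum_{n\in\zd}\Big|f\Big(x+\frac n\sigma\Big)\Big|^2=\sigma^d\|f\|_2^2 .
\end{equation}
In particular $\|f\|_\infty^2\le\sigma^d\|f\|_2^2$.

\section{Negative Results}

A sampling inequality can fail because there are too few points, because the points leave holes, or because they form clusters.

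\subsection{Too few points}
The first obstruction is Landau's dimension count \cite{Lan67}.

\begin{prop}\label{few}
Let $\delta,\epsilon\in(0,1)$. If $R$ is large enough and $r\le(1-\epsilon)R^d$, then $a=0$ for every choice of the points.
\end{prop}

\begin{proof}
Let $A_R$ be the operator on $\cB$ with $\langle A_Rf,f\rangle=\int_{C_R}|f|^2$. Its eigenvalues $\lambda_k$ lie in $[0,1]$, and
$$
\tr A_R=R^d,\qquad \tr A_R^2=\int_{C_R}\int_{C_R}\sinc^2(x-y)\,dx\,dy=(1-o(1))R^d .
$$
If $n$ of the eigenvalues are at least $1-\delta$, then $R^d-n\le\delta^{-1}\sum_k\lambda_k(1-\lambda_k)=o(R^d)$. The corresponding eigenfunctions span a subspace of $\brd$ of dimension $n>r$. Some nonzero element of it vanishes at $x_1,\dots,x_r$.
\end{proof}

\subsection{Holes}

\begin{prop}\label{holes}
Let $\delta\in(0,1)$. There are $c,K>0$, depending only on $d$ and $\delta$, such that $\bP(a\le K\rho e^{-c\ell})\to1$ as $R\to\infty$, uniformly in $r\ge R^d$.
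\end{prop}

\begin{proof}
Let $\ell_0=\ell_0(d,\delta)$ be a large constant. Suppose first that $\ell\le\ell_0$, so that $\rho\ge\ell_0^{-d}\log R$. For large $R$ we have $\sinc\in\brd$, and the mean and the variance of $\sum_j\sinc^2 x_j$ are at most $\rho$. Hence $a\le2\rho$ with probability at least $1-1/\rho$, which suffices.

Now let $\ell>\ell_0$. Divide $C_R$ into $n^d$ congruent cubes, where $n=\lceil4R/\ell\rceil$. Their side $t$ lies in $[\ell/8,\ell/4]$. We have $\rho t^d\le\frac14\log R$ and $R^d/\log R\le n^d\le R^d$.

Each cube is empty with probability $(1-n^{-d})^r\ge e^{-2\rho t^d}\ge R^{-1/2}$, so the expected number of empty cubes tends to infinity. These events are pairwise negatively correlated, because $1-2n^{-d}\le(1-n^{-d})^2$. The variance of the number of empty cubes is therefore at most its mean, and with probability tending to one some cube $Q$ is empty. Moreover, the number $X$ of points in a given cube satisfies $\E e^X\le e^{(e-1)\rho t^d}\le R$. So with probability at least $1-1/R$ no cube contains more than $(d+2)\log R$ points.

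Let $y$ be the center of $Q$, let $m=\lfloor t/2\rfloor\ge d$, and set $f(x)=\sinc^m\big((x-y)/m\big)$. Then $f\in\cB$ and $\|f\|_2\ge f(y)=1$. For $k\in\zd\setminus\{0\}$ we have $|f|\le(\pi|k|_\infty)^{-m}$ on $Q+tk$. Thus
$$
S:=\sum_{k\ne0}\sup_{Q+tk}|f|^2\le K_1\pi^{-2m}
$$
with $K_1=K_1(d)$. If $\ell_0$ is large, then $\int_{\rd\setminus Q}|f|^2\le t^dS\le\delta$, and so $f\in\brd$. Finally, since $m\ge\ell/16-1$,
$$
a\le\sum_{j=1}^r|f(x_j)|^2\le(d+2)S\log R=(d+2)\rho\,\ell^dS\le K\rho e^{-c\ell}.\qedhere
$$
\end{proof}

\subsection{Clusters}
Let $\Phi(u)=e^u-1-u$. For a real function $w\in L^2\cap L^\infty(\rd)$ and $\mu>0$ put
$$
\Lambda_w(\theta)=\int_{\rd}\Phi(\theta|w(x)|)\,dx,\qquad J_w(\mu)=\sup_{\theta\ge0}\big(\theta\mu-\Lambda_w(\theta)\big),
$$
and define
\begin{equation}\label{eq:I}
I(\mu)=\inf\big\{J_{|g|^2}(\mu): g\in\cB,\ \|g\|_2=1\big\}.
\end{equation}
This quantity depends only on $\mu$ and $d$. To describe its size, let $h(u)=(1+u)\log(1+u)-u$ and $\gamma=\sup\{\|g\|_4^4: g\in\cB,\ \|g\|_2=1\}$.

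\begin{lemma}\label{rate}
{\rm(i)} We have $\gamma\,h(\mu/\gamma)\le I(\mu)\le\mu^2/(2\gamma)$ and $(2/3)^d\le\gamma\le\big(4/(3\sqrt3)\big)^d$.

{\rm(ii)} If $g\in\cB_\sigma$, $\|g\|_2=1$ and $0<s\le1$, then $J_{|g|^2}(s\mu)\ge s^2\sigma^{-d}I(\mu)$.
\end{lemma}

\begin{proof}
We use that $\Phi(su)\le s^2\Phi(u)$ for $u\ge0$ and $0\le s\le1$.

(i) A unit vector $g\in\cB$ satisfies $|g|\le1$, so $\frac{\theta^2}{2}\|g\|_4^4\le\Lambda_{|g|^2}(\theta)\le\gamma\,\Phi(\theta)$. Taking Legendre transforms gives the bounds for $I$. The lower bound for $\gamma$ comes from $g=\sinc$. The upper bound follows from the Babenko--Beckner inequality $\|g\|_4^4\le(4/(3\sqrt3))^d\|\hat g\|_{4/3}^4$ \cite{Bec75} and from $\|\hat g\|_{4/3}\le\|\hat g\|_2$.

(ii) Replacing $\theta$ by $s\theta$ shows that $J_w(s\mu)\ge s^2J_w(\mu)$. Write $g(x)=\sigma^{d/2}G(\sigma x)$ with a unit vector $G\in\cB$. Then $\Lambda_{|g|^2}(\theta)=\sigma^{-d}\Lambda_{|G|^2}(\sigma^d\theta)$, and hence $J_{|g|^2}=\sigma^{-d}J_{|G|^2}\ge\sigma^{-d}I$.
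\end{proof}

In particular, $I(\mu)>0$, and $I(\mu)\sim\mu^2/(2\gamma)$ as $\mu\to0$.

\begin{prop}\label{clusters}
Let $\delta,\eta\in(0,1)$ and $\mu>0$. There are $c,R_0>0$ such that for $R\ge R_0$ and $r\ge R^d/2$ the upper inequality in \eqref{eq:BG} holds with probability at most
$$
\exp\big(-cR^de^{-(1+\eta)\rho I(\mu)}\big)+e^{-cr}.
$$
\end{prop}

\begin{proof}
Choose a unit vector $g\in\cB$ with $J_{|g|^2}(\mu)<(1+\eta)I(\mu)$. For $0<\kappa<1$ and $T>0$ let
$$
H(u)=\sup_{\theta\ge0}\Big(\theta u-\kappa\int_{C_T}\big(e^{\theta|g|^2}-1\big)\,dx\Big).
$$
For $u=1+\mu$ the expression in brackets tends to $-\infty$ as $\theta\to\infty$, and it decreases to $\theta\mu-\Lambda_{|g|^2}(\theta)$ as $\kappa\uparrow1$ and $T\uparrow\infty$. By Dini's theorem we can fix $\kappa$ and $T$ so that $H(1+\mu)<(1+\eta)I(\mu)$ and $\int_{C_T}|g|^2\ge1-\delta$.

Let $S_\rho$ be the sum of $|g|^2$ over a Poisson process of intensity $\kappa\rho$ in $C_T$. As a function of $\rho$ this is a compound Poisson process with bounded positive jumps and mean less than $\rho$. Above the mean its rate function is $H$, which is finite and continuous. Cram\'er's theorem \cite[\S2.2]{DZ98} gives $\rho^{-1}\log\bP(S_\rho>\rho(1+\mu))\to-H(1+\mu)$ as $\rho\to\infty$. For $\rho$ in a bounded part of $[1/2,\infty)$ the probability is bounded below. So there is $c_1>0$ with
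$$
p:=\bP\big(S_\rho>\rho(1+\mu)\big)\ge c_1e^{-(1+\eta)\rho I(\mu)}\qquad\text{for all }\rho\ge1/2 .
$$

Let $N$ be a Poisson variable with mean $\kappa r$, independent of the $x_j$. Then $x_1,\dots,x_N$ is a Poisson process of intensity $\kappa\rho$ in $C_R$, and $\bP(N>r)\le e^{-(\kappa-1-\log\kappa)r}$. For $R\ge T$ the cube $C_R$ contains at least $(R/2T)^d$ non-overlapping cubes $y+C_T$, and $T_yg\in\brd$ for each of them. The sums of $|T_yg(x_j)|^2$ over $j\le N$ with $x_j\in y+C_T$ are independent copies of $S_\rho$. If $N\le r$ and the upper inequality holds, then none of these sums exceeds $\rho(1+\mu)$. The probability in question is therefore at most $\exp\big(-p(R/2T)^d\big)+\bP(N>r)$.
\end{proof}

\section{Positive Results}

Our two theorems show that there are no further obstructions. Both hold for all of $\cB$, without a concentration hypothesis.

\begin{tm}\label{sharp}
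For every $\eta\in(0,1)$ there is a constant $A=A(d,\eta)$ with the following property. For all $R\ge1$, $r\in\bN$ and $\mu>0$, the inequality
\begin{equation}\label{eq:dev}
\Big|\sum_{j=1}^r|f(x_j)|^2-\rho\int_{C_R}|f(x)|^2\,dx\Big|\le\rho\mu\|f\|_2^2\qquad\forall f\in\cB
\end{equation}
holds with probability at least
$$
1-AR^de^{-(1-\eta)\rho I(\mu)} .
$$
On this event \eqref{eq:BG} holds for every $\delta$.
\end{tm}

\begin{tm}\label{nyquist}
For every $\epsilon>0$ there are $c,K>0$, depending only on $d$ and $\epsilon$, with the following property. If $r\ge(1+\epsilon)R^d$ and $K\le L\le cR$, then
\begin{equation}\label{eq:spec}
\int_{C_R}|f(x)|^2\,dx\le\frac{e^{KL}}{\rho}\sum_{j=1}^r|f(x_j)|^2+e^{-L}\|f\|_2^2\qquad\forall f\in\cB
\end{equation}
holds with probability at least $1-R^de^{-c\rho L^d}$.
\end{tm}

Together with Section~2 they determine both thresholds.

\begin{cor}\label{thresholds}
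Fix $\delta,\epsilon\in(0,1)$, and let $R\to\infty$ with $r=r(R)$.

{\rm(i)} Let $0<\mu<1-\delta$ and $r_*=\frac{d}{I(\mu)}R^d\log R$. The probability of \eqref{eq:BG} tends to one if $r\ge(1+\epsilon)r_*$, and to zero if $r\le(1-\epsilon)r_*$.

{\rm(ii)} If $r\le(1-\epsilon)R^d$, then $a=0$ for large $R$. If $r\ge(1+\epsilon)R^d$, then with probability tending to one
$$
c\rho\exp\Big(-K\Big(\frac{\log R}{\rho}\Big)^{1/d}\Big)\le a\le K\rho\exp\Big(-c\Big(\frac{\log R}{\rho}\Big)^{1/d}\Big),
$$
where $c,K>0$ depend only on $d$, $\delta$ and $\epsilon$.
\end{cor}

\begin{proof}
(i) Use Theorem~\ref{sharp} and Proposition~\ref{clusters} with $\eta=\epsilon/2$. For $r<R^d/2$ use Proposition~\ref{few}.

(ii) By Propositions~\ref{few} and~\ref{holes} only the lower bound remains. Let $c,K$ be as in Theorem~\ref{nyquist}. Take $L=K_1(1+\ell)$, where $K_1\ge K$, $cK_1^d\ge d+1$ and $e^{-K_1}\le(1-\delta)/2$. Then $L\le cR$ for large $R$, and \eqref{eq:spec} holds with probability at least $1-1/R$. Applied to $f\in\brd$ it gives $a\ge\frac{1-\delta}{2}\rho e^{-KL}$.
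\end{proof}

\subsection{Discussion and Open Problems}

1. Theorem~\ref{sharp} replaces the factor $\exp(\cO(R^d))$ of \cite{BG10} by $\cO(R^d)$. Its exponent is optimal: by Proposition~\ref{clusters}, for fixed large $R$ and $r\to\infty$ the failure probability is at least a constant times $e^{-(1+\eta)\rho I(\mu)}$. The standard matrix inequalities give an exponent of about $\mu^2/2$ for small $\mu$. By Lemma~\ref{rate} the true exponent is larger by the factor $1/\gamma\ge1.29^d$.

2. For $r=\lceil(1+\epsilon)R^d\rceil$ the quantity $\log(1/a)$ has order $(\log R)^{1/d}$. Theorem~\ref{sharp}, with $\mu$ a multiple of $\log R$, gives the upper sampling bound $\cO(\log R)$. So the ratio of the two bounds is polynomial in $R$ for $d=1$ and is $R^{o(1)}$ for $d\ge2$. For $d\ge2$ this is an effect of randomness and not of density alone: a translate of $\sinc$ vanishes on $2\mathbb Z\times\bR^{d-1}$, which contains lattices of arbitrarily large density. One may regard \eqref{eq:spec} as a version of the Logvinenko--Sereda inequality (see \cite{Kov01}) for random points.

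3. A reconstruction method was asked for in \cite{BG10}. Exact recovery is impossible, as Romero observed (see \cite{BG13}), and the approximate methods of \cite{BG13,LSX21} use $\cO(R^d\log R)$ random samples. Theorem~\ref{nyquist} gives a linear method at any rate above Nyquist. Let $f\in\cB$, let $y_j=f(x_j)+e_j$ be the data, and put $\tau=\rho e^{-(K+1)L}$. Let $f^*$ minimize
$$
E(g)=\sum_{j=1}^r|g(x_j)-y_j|^2+\tau\|g\|_2^2
$$
over $\cB$. It is a linear combination of the functions $T_{x_j}\sinc$ and is found by solving an $r\times r$ linear system. Since $E(f^*)\le E(f)$, the difference $u=f-f^*$ satisfies $\sum_j|u(x_j)|^2+\tau\|u\|_2^2\le4E(f)$. Thus \eqref{eq:spec} yields
$$
\int_{C_R}|f-f^*|^2\,dx\le4e^{-L}\|f\|_2^2+\frac{4e^{KL}}{\rho}\sum_{j=1}^r|e_j|^2 .
$$
For exact data we may take $L=cR$. Then $(1+\epsilon)R^d$ random samples recover every $f\in\cB$ on $C_R$ with an error that is exponentially small in $R$.

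4. We have not determined the best constants in the exponents of Corollary~\ref{thresholds}(ii), nor the behavior of $a$ in the window $r=(1+o(1))R^d$. We also do not know a closed form for $I(\mu)$.

\section{Proof of Theorem~\ref{sharp}}

For a bounded continuous function $w$ put
$$
Z(w)=\sum_{j=1}^rw(x_j)-\rho\int_{C_R}w(x)\,dx .
$$
We have to bound $|Z(|f|^2)|$ for all unit vectors $f\in\cB$.

\subsection{Translates of one function}

\begin{lemma}\label{scalar}
Let $w\in L^2(\rd)$ be real, bounded, continuous and not identically zero. Then
$$
\bP\Big(\sup_{k\in\zd}|Z(T_kw)|>\rho\mu\Big)\le8\lceil R\rceil^de^{-\rho J_w(\mu)} .
$$
\end{lemma}

\begin{proof}
Fix $\theta>0$. Put $\lambda=\rho\Lambda_w(\theta)$ and $\lambda_k=\rho\int_{C_R}\Phi(\theta|T_kw|)$. Then $\lambda_k\le\lambda$. Almost every point lies in at most $\lceil R\rceil^d$ of the cubes $C_R-k$, so $\sum_k\lambda_k\le\lceil R\rceil^d\lambda$.

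A bounded real random variable $X$ satisfies $\E e^X\le\exp\big(\E X+\E\Phi(|X|)\big)$. By independence, $\E e^{\pm\theta Z(T_kw)}\le e^{\lambda_k}$. By convexity,
$$
\sum_k\E\big(\cosh(\theta Z(T_kw))-1\big)\le\sum_k\frac{\lambda_k}{\lambda}(e^\lambda-1)\le\lceil R\rceil^de^\lambda .
$$
Let $u=\theta\rho\mu$. If $u\ge2$, then $\cosh u-1\ge e^u/8$, and Markov's inequality bounds the probability by $8\lceil R\rceil^de^{\lambda-u}$. If $u<2$, this bound exceeds $1$. Now optimize over $\theta$.
\end{proof}

\subsection{Reduction to finitely many functions}

\begin{lemma}\label{finite}
Let $1<\sigma\le2$ and $\tau>0$. There is a finite set $\cG$ of unit vectors in $\cB_\sigma$ such that, for every $V\in L^\infty(\rd)$ and every unit vector $f\in\cB$,
$$
\Big|\int V|f|^2\Big|\le\sup_{g\in\cG,\,k\in\zd}\Big|\int V\,|T_kg|^2\Big|+3\tau\|V\|_\infty .
$$
\end{lemma}

\begin{proof}
Take a Schwartz function $\phi\in\cB_{\sigma-1}\subseteq\cB$ with $\|\phi\|_2=1$. By \eqref{eq:shannon}, $\sum_k|T_k\phi|^2=1$. Let $M=\sup_x\sum_k|x-k|^2|\phi(x-k)|^2$. By Rellich's theorem, applied to $\hat g$, the set
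$$
\Big\{g\in\cB_\sigma:\|g\|_2=1,\ \int|x|^2|g(x)|^2\,dx\le M/\tau\Big\}
$$
is compact in $L^2$. Let $\cG$ be a finite $\tau$-net in it.

The functions $f_k=\phi\cdot T_{-k}f$ lie in $\cB_\sigma$ and satisfy
$$
|f|^2=\sum_k|T_kf_k|^2,\qquad\sum_k\|f_k\|_2^2=1,\qquad\sum_k\int|x|^2|f_k|^2\le M .
$$
The indices with $\int|x|^2|f_k|^2>(M/\tau)\|f_k\|_2^2$ contribute at most $\tau$ to $\sum_k\|f_k\|_2^2$, and hence at most $\tau\|V\|_\infty$ to $|\int V|f|^2|$. For every other index with $f_k\neq0$, the function $f_k/\|f_k\|_2$ is within $\tau$ of some $g_k\in\cG$. This implies
$$
\big\|\,|f_k|^2-\|f_k\|_2^2\,|g_k|^2\big\|_1\le2\tau\|f_k\|_2^2 .
$$
Translate by $k$, integrate against $V$, and sum over $k$.
\end{proof}

\subsection{Proof of the deviation inequality}

\textit{Step 1: Smoothing.} Fix a real even Schwartz function $\psi$ with $\hat\psi=1$ on $[-2,2]^d$ and $\supp\hat\psi\subseteq[-3,3]^d$. Put $V(y)=Z(T_y\psi)$. For $g\in\cB_2$ we have $|g|^2=|g|^2*\psi$, and therefore
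\begin{equation}\label{eq:V}
Z(|g|^2)=\int V|g|^2\qquad\forall g\in\cB_2 .
\end{equation}

\textit{Step 2: A rough bound for $V$.} The function $V$ is bounded and has spectrum in $[-3,3]^d$. Bernstein's inequality gives $\|\partial_iV\|_\infty\le6\pi\|V\|_\infty$. Let $n=20d$. Every point is within $\ell^1$-distance $1/40$ of the lattice $n^{-1}\zd$, and $6\pi/40<1/2$. Hence $\|V\|_\infty\le2\sup_{y\in n^{-1}\zd}|V(y)|$.

The norms $\|\psi\|_m$, $m\ge2$, are bounded above, and the norms $\|\sinc^2\|_m$ are bounded below. So there is $K=K(d)$ with $\|\psi\|_m\le K\|\sinc^2\|_m$ for all $m\ge2$. Comparing power series gives $\Lambda_\psi(\theta/K)\le\Lambda_{\sinc^2}(\theta)$, and thus $J_\psi(K\mu)\ge I(\mu)$. We apply Lemma~\ref{scalar} to each of the $n^d$ cosets of $\zd$ in $n^{-1}\zd$ and obtain
\begin{equation}\label{eq:rough}
\bP\big(\|V\|_\infty>2K\rho\mu\big)\le8n^d\lceil R\rceil^de^{-\rho I(\mu)} .
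\end{equation}

\textit{Step 3: The sharp exponent.} Choose $s\in(0,1)$ and $\sigma\in(1,2]$ with $s^2\sigma^{-d}\ge1-\eta$. Let $\cG$ be the set of Lemma~\ref{finite} for $\tau=(1-s)/(6K)$. It depends only on $d$ and $\eta$. Lemmas~\ref{scalar} and~\ref{rate}(ii) give
\begin{equation}\label{eq:fine}
\bP\Big(\sup_{g\in\cG,\,k\in\zd}\big|Z(|T_kg|^2)\big|>s\rho\mu\Big)\le8\,\#\cG\,\lceil R\rceil^de^{-(1-\eta)\rho I(\mu)} .
\end{equation}
Outside the events in \eqref{eq:rough} and \eqref{eq:fine}, Lemma~\ref{finite} and \eqref{eq:V} show that
$$
|Z(|f|^2)|\le s\rho\mu+6\tau K\rho\mu=\rho\mu
$$
for every unit vector $f\in\cB$. This is \eqref{eq:dev}, with $A=2^{d+3}(n^d+\#\cG)$. \qed

\section{Proof of Theorem~\ref{nyquist}}

\subsection{The logarithmic integral}
We use the following classical inequality \cite[\S6.5]{Boas}. \emph{If $G$ is entire of exponential type at most $b$ and bounded on $\bR$, then for non-real $z$}
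\begin{equation}\label{eq:poisson}
\log|G(z)|\le b|\im z|+\frac1\pi\int_\bR\frac{|\im z|}{|s-z|^2}\log|G(s)|\,ds .
\end{equation}
It implies that a bandlimited function which is not too small at one point can be exponentially small at only a bounded number of scales around that point.

\begin{lemma}\label{logint}
There is a constant $K_d$ with the following property. Let $F\in\cB_2$, $\|F\|_\infty\le1$, $t>0$ and $|F(x_0)|\ge e^{-t}$. If $Q_0,\dots,Q_{M-1}$ are cubes containing $x_0$ and $Q_k$ has side $t_k=2^kt$, then
$$
\sum_{k=0}^{M-1}\frac1{t_k^{d+1}}\int_{Q_k}\log\frac1{|F(x)|}\,dx\le K_d .
$$
\end{lemma}

\begin{proof}
Assume that $x_0=0$. For $v\in[-1,1]^d$ the function $G(z)=F(zv)$ has exponential type at most $b=2\pi d$, and $|G|\le1$ on $\bR$. On the circle $|z|=t$ we have $\log|G|\le bt$, and by subharmonicity the mean of $\log|G|$ is at least $-t$. The points with $|\im z|\ge t/2$ make up two thirds of this circle. So one of them satisfies $\log|G(z)|\ge-(3+b)t/2$.

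Insert this point in \eqref{eq:poisson}. Since $\log|G(s)|\le0$ and $|s-z|\le2s$ for $s\ge t$, we obtain
$$
\int_t^\infty\log\frac1{|F(sv)|}\,\frac{ds}{s^2}\le12\pi(1+b).
$$
Integration over $v\in[-1,1]^d$ gives
$$
\int_t^\infty\Big(\int_{[-s,s]^d}\log\frac1{|F(x)|}\,dx\Big)\frac{ds}{s^{d+2}}\le2^d\cdot12\pi(1+b).
$$
For $t_k\le s\le2t_k$ the cube $[-s,s]^d$ contains $Q_k$, and $\int_{t_k}^{2t_k}s^{-d-2}\,ds\ge2^{-d-2}t_k^{-d-1}$. The lemma follows.
\end{proof}

\subsection{Finite-dimensional approximation}
The next lemma uses the rapidly convergent sampling series of Helms and Thomas \cite{HT62}.

\begin{lemma}\label{approx}
Let $0<\sigma<\sigma'$. There is $\beta>0$ such that for every cube $Q$ of sufficiently large side $t$ there is a space $W$ of entire functions, $1\le\dim W\le(\sigma't)^d$, with the following property. For every $F\in\cB_\sigma$ with $\|F\|_\infty\le1$ there is $p\in W$ with $|F-p|\le e^{-\beta t}$ on $Q$.
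\end{lemma}

\begin{proof}
Choose $s>0$ so that $\lambda=\sigma+s$ satisfies $\lambda(1+2s)<\sigma'$. Put $m=\lfloor s^2t\rfloor$ and $u(x)=\sinc(sx/m)$, so that $u^m\in\cB_s$. For fixed $x$ the function $y\mapsto F(y)u^m(x-y)$ lies in $\cB_\lambda$. Its Shannon series at $y=x$ is
$$
F(x)=\sum_{n\in\zd}F(n/\lambda)\,u^m(x-n/\lambda)\sinc(\lambda x-n).
$$
Let $Q'$ be the cube of side $(1+2s)t$ concentric with $Q$. Let $W$ be spanned by the functions $u^m(x-n/\lambda)\sinc(\lambda x-n)$ with $n/\lambda\in Q'$, and let $p$ be the corresponding partial sum. For large $t$ we have $\dim W\le(\lambda(1+2s)t+1)^d\le(\sigma't)^d$.

If $x\in Q$ and $n/\lambda\notin Q'$, then $|x-n/\lambda|_\infty\ge st\ge m/s$, so $|u(x-n/\lambda)|\le1/\pi$. By the Cauchy--Schwarz inequality and \eqref{eq:shannon},
$$
|F(x)-p(x)|\le\pi^{1-m}\sum_n|u(x-n/\lambda)\sinc(\lambda x-n)|\le\pi^{1-m}(\lambda m/s)^{d/2}.
$$
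As $\pi>e$, this is at most $e^{-s^2t}$ for large $t$. Take $\beta=s^2$.
\end{proof}

\subsection{Random Fekete points}
The next lemma needs only slightly more points than dimensions. It is the reason why no oversampling factor is lost.

\begin{lemma}\label{fekete}
Let $W$ be an $N$-dimensional space of entire functions, and let $y_1,\dots,y_n$, $n>N$, be independent and uniformly distributed in a cube $Q$. Let $0<\alpha<1$. With probability at least $1-2^n\alpha^{n-N}$ there is a set $U\subseteq Q$ of measure $|U|>\alpha|Q|$ such that
$$
|p(x)|\le N\max_{j\le n}|p(y_j)|\qquad\forall p\in W,\ x\in U .
$$
\end{lemma}

\begin{proof}
Fix a basis $p_1,\dots,p_N$ of $W$. For $J\subseteq\{1,\dots,n\}$ with $\#J=N$ let $D_J=\det(p_k(y_j))_{k\le N,\,j\in J}$. This is a nonzero analytic function of the points, so $D_J\ne0$ almost surely. Let $l_j^J\in W$, $j\in J$, be the Lagrange basis for the nodes $y_j$, $j\in J$, and set
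$$
U_J=\{x\in Q:|l_j^J(x)|\le1\text{ for all }j\in J\}.
$$
The set $U_J$ depends only on these nodes. Conditioning on them, we see that the event
$$
|U_J|\le\alpha|Q|\quad\text{and}\quad y_i\in U_J\text{ for all }i\notin J
$$
has probability at most $\alpha^{n-N}$. With probability at least $1-2^n\alpha^{n-N}$ it occurs for no $J$.

Now choose $J$ with maximal $|D_J|$. By Cramer's rule, $|l_j^J(y_i)|=|D_{J'}|/|D_J|\le1$ for $i\notin J$, where $J'$ arises from $J$ by exchanging $j$ for $i$. So all these $y_i$ lie in $U_J$, and therefore $|U_J|>\alpha|Q|$. Since $p=\sum_{j\in J}p(y_j)l_j^J$, we may take $U=U_J$.
\end{proof}

\begin{prop}\label{onecube}
Let $\sigma\ge1$ and $\rho_0>\sigma^d$. There are $\alpha,\beta,c_1,t_*>0$, depending only on $d,\sigma,\rho_0$, with the following property. Let $\cY$ consist of at least $\rho_0R^d$ independent uniform points of $C_R$, and let $Q\subseteq C_R$ be a cube of side $t\ge t_*$. Then with probability at least $1-e^{-c_1t^d}$, every $F\in\cB_\sigma$ with $\|F\|_\infty\le1$ and $\max_\cY|F|\le e^{-\beta t}$ satisfies
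$$
\frac1{t^{d+1}}\int_Q\log\frac1{|F(x)|}\,dx\ge\frac{\alpha\beta}2 .
$$
\end{prop}

\begin{proof}
Choose $\sigma'>\sigma$ and $\rho_1$ with $\sigma'^{\,d}<\rho_1<\rho_0$, and put $\theta=\sigma'^{\,d}/\rho_1<1$. Take $\beta$ and $W$ from Lemma~\ref{approx}, and choose $\alpha$ with $2\alpha^{1-\theta}=1/e$.

The number $n$ of points of $\cY$ in $Q$ is binomial with mean at least $\rho_0t^d$. By Chernoff's bound, $n\ge\rho_1t^d$ except with probability $e^{-c_2t^d}$, where $c_2=c_2(\rho_0,\rho_1)>0$. In this case $N=\dim W\le\theta n$. Given which points fall into $Q$, they are independent and uniform in $Q$. So the conclusion of Lemma~\ref{fekete} fails with conditional probability at most $e^{-n}\le e^{-t^d}$.

Assume that it holds. Let $F$ be as in the statement and let $p\in W$ be its approximation. Then $|p|\le2e^{-\beta t}$ on $\cY\cap Q$. Consequently $|F|\le(2N+1)e^{-\beta t}\le e^{-\beta t/2}$ on $U$, if $t_*$ is large. As $|U|>\alpha t^d$ and $|F|\le1$ everywhere, the claim follows.
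\end{proof}

We call $Q$ \emph{good for} $\cY$ if the event of Proposition~\ref{onecube} occurs.

\subsection{Proof of the sampling inequality}

We may assume that $\epsilon\le1$. Put $\rho_0=1+\epsilon$, and choose $s>0$ so that $\sigma=1+s$ satisfies $\sigma^d<\rho_0$. In particular $\sigma<2$. Take $\alpha,\beta,c_1,t_*$ from Proposition~\ref{onecube}, and fix an integer $M>2K_d/(\alpha\beta)$. Let $L\le2^{-M}R$, and let $L$ exceed $t_*$ and a sufficiently large constant depending on $d$ and $\epsilon$.

\textit{Step 1: Dyadic cubes.} Choose $t=2^{-m}R$ with $m\in\bN$ and $L\le t<2L$. Then $m\ge M$. Divide $C_R$ into $2^{md}\le R^d$ dyadic cubes of side $t$. Each of these cubes $Q$ begins a chain $Q=Q_0\subset Q_1\subset\dots\subset Q_{M-1}\subset C_R$ of dyadic cubes of sides $t_k=2^kt$.

\textit{Step 2: Groups of samples.} From $x_1,\dots,x_r$ form $q=\lfloor r/n_0\rfloor$ disjoint groups of $n_0=\lceil\rho_0R^d\rceil$ points each. Since $n_0\le r$ and $n_0\le3R^d$, we have $q\ge\rho/6$. Say that a group $\cY$ \emph{controls} $Q$ if all of $Q_0,\dots,Q_{M-1}$ are good for $\cY$. This fails with probability at most $Me^{-c_1L^d}$, independently for different groups. The probability that at least half of the groups fail to control $Q$ is therefore at most
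$$
2^q\big(Me^{-c_1L^d}\big)^{q/2}\le e^{-c_1qL^d/4}\le e^{-c_1\rho L^d/24}.
$$
Thus, with probability at least $1-R^de^{-c_1\rho L^d/24}$, every $Q$ is controlled by at least $q/2\ge\rho/12$ groups. We work on this event from now on.

\textit{Step 3: A pointwise estimate.} Let $\cY$ control $Q$, let $x\in Q$, and let $F\in\cB_\sigma$ with $\|F\|_\infty=1$. We claim that
$$
|F(x)|<e^{-L}\qquad\text{or}\qquad\max_\cY|F|>e^{-2^M\beta L}.
$$
Otherwise $|F(x)|\ge e^{-t}$, and $\max_\cY|F|\le e^{-\beta t_k}$ for every $k<M$. Since each $Q_k$ is good for $\cY$, the sum in Lemma~\ref{logint} would then be at least $M\alpha\beta/2>K_d$. This is impossible, and the claim is proved.

Put $K_1=2^{M+1}\beta$. By homogeneity, the claim implies that every $F\in\cB_\sigma$ satisfies
$$
|F(x)|^2\le e^{-2L}\|F\|_\infty^2+e^{K_1L}\sum_{y\in\cY}|F(y)|^2 .
$$
We average over the groups that control $Q$ and use $\|F\|_\infty^2\le2^d\|F\|_2^2$. This gives
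\begin{equation}\label{eq:point}
|F(x)|^2\le2^de^{-2L}\|F\|_2^2+\frac{12e^{K_1L}}{\rho}\sum_{j=1}^r|F(x_j)|^2\qquad\forall x\in C_R,\ F\in\cB_\sigma .
\end{equation}

\textit{Step 4: Integration.} Given $f\in\cB$ and $x\in C_R$, apply \eqref{eq:point} to $F(y)=f(y)\sinc(s(y-x))$. This function lies in $\cB_\sigma$, and $F(x)=f(x)$. Integrate over $x\in C_R$. Since $\int_{\rd}\sinc^2(s(y-x))\,dx=s^{-d}$ for every $y$, we obtain
$$
\int_{C_R}|f(x)|^2\,dx\le(2/s)^de^{-2L}\|f\|_2^2+\frac{12\,s^{-d}e^{K_1L}}{\rho}\sum_{j=1}^r|f(x_j)|^2 .
$$
For $L$ large the factors $(2/s)^d$ and $12s^{-d}$ are at most $e^L$. This proves \eqref{eq:spec} with $c=\min(2^{-M},c_1/24)$ and any sufficiently large $K\ge K_1+1$. \qed

\end{document}
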